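\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\oa}{\mathfrak{a}}
\newcommand{\ob}{\mathfrak{b}}

\begin{document}
\title{The square root map characterizes Sturmian subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Peltomäki and Whiteland proved that the symbolic square root map takes every Sturmian subshift into itself. We prove the converse, conjectured by Peltomäki and Saarela: a minimal subshift of optimal squareful words which is invariant under this map is Sturmian. The proof rests on the observation that the square root map is a decimation: it deletes every second occurrence of each letter. For every $k\geq 2$ and every finite alphabet, we show that the aperiodic minimal subshifts invariant under $k$-fold decimation are exactly the hypercubic billiard subshifts with rationally independent direction.

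We also determine all aperiodic uniformly recurrent binary words whose language is preserved, and the limit set of every aperiodic minimal binary subshift. A nonempty limit set need not contain a fixed point. Finally, we show that the conjecture becomes false if either minimality or optimality is dropped.

\medskip
\noindent{\footnotesize\emph{Keywords}: Sturmian word, optimal squareful word, square root map, decimation, billiard word}
\end{abstract}

\section{Introduction}
Saari \cite{Saari} showed that an aperiodic word in which a square starts at every position contains at least six minimal squares, and he called the words attaining this bound optimal squareful. Sturmian words are among them. Such a word has a unique factorization $w=X_1^2X_2^2\cdots$ into minimal squares, and Peltomäki and Whiteland \cite{PW17} defined its square root to be $\sqrt{w}=X_1X_2\cdots$. Their main theorem says that if $w$ is Sturmian with slope $\alpha$ and intercept $x$, then $\sqrt{w}$ is Sturmian with slope $\alpha$ and intercept $\frac12(x+1-\alpha)$. Thus every Sturmian subshift $\Omega$ satisfies $\sqrt{\Omega}\subseteq\Omega$.

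They asked whether any other subshift of optimal squareful words has this property. They constructed non-Sturmian fixed points, but each of the subshifts generated by these words contains a word with a periodic square root; the dynamics on these subshifts was worked out in \cite{PW20}. Peltomäki and Saarela \cite[Conjecture~1.3]{PS21} conjectured that a minimal subshift $\Omega$ of optimal squareful words satisfies $\sqrt{\Omega}\subseteq\Omega$ if and only if it is Sturmian. They proved this when the language of $\Omega$ contains infinitely many solutions of the word equation $X_1^2\cdots X_n^2=(X_1\cdots X_n)^2$. We know of no later progress.

The main result of this paper is that the conjecture is true (Corollary~\ref{cor:conjecture}). We first show that $\sqrt{w}$ can be computed without looking for squares: it equals $\Delta_2(w)$, where $\Delta_k$ keeps the first occurrence of each letter and every $k$th one after it. The maps $\Delta_k$ are defined on all words, so we can prove more than was conjectured. For every $k\geq2$, the only aperiodic minimal binary subshifts invariant under $\Delta_k$ are the Sturmian ones (Theorem~\ref{thm:main}). Over an arbitrary finite alphabet they are the billiard subshifts with rationally independent direction (Theorem~\ref{thm:billiard}).

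Maps of this kind are known as decimations. Rauzy \cite{Rauzy} discovered that standard Sturmian words are fixed by suitable decimations, and Justin and Pirillo \cite{JP} studied this property and its generalizations. Borel \cite{Borel} obtained billiard words by iterating decimations. We claim no novelty for the fact that decimation preserves Sturmian and billiard words, and the limit arguments in Sections \ref{sec:hypotheses} and \ref{sec:alphabets} use Borel's idea. Our estimates on letter counts have a precursor in the prefix sums of \cite{PS21}. What appears to be new is the identification of the square root map with a decimation, together with the classification results.

We also obtain a converse for individual words. Theorem~\ref{thm:words} lists all aperiodic uniformly recurrent binary words $w$ such that $w$ and $\Delta_k(w)$ have the same language. Besides Sturmian words, only words built from two blocks in the manner of \cite{PW17} occur. From this we determine the limit set $\Omega\cap\sqrt{\Omega}\cap\sqrt{\sqrt{\Omega}}\cap\cdots$ of every minimal subshift of optimal squareful words. It can be nonempty and still contain no fixed point, which answers another question of \cite{PW17}.

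Both hypotheses of the conjecture are needed. Every invariant subshift of optimal squareful words contains a Sturmian subshift, but it can have positive entropy, even if it is generated by a recurrent word. So the original question of \cite{PW17}, which does not assume minimality, has a negative answer. If more than six minimal squares are allowed, then there are invariant aperiodic minimal binary subshifts which are not Sturmian.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:decimation} identifies the square root map with $\Delta_2$. The conjecture is proved in Section~\ref{sec:invariant}. Section~\ref{sec:limit} treats individual words and limit sets, Section~\ref{sec:hypotheses} the two hypotheses, and Section~\ref{sec:alphabets} larger alphabets. In Section~\ref{sec:remarks} we settle a question of \cite{PW17} on other contractions of the intercept and discuss abelian square roots. Section~\ref{sec:open} states what we have left open.

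\section{Notation and Preliminary Results}\label{sec:prelim}
Our general reference is \cite{Lothaire}. Positions in words are numbered from $0$. We write $|u|_a$ for the number of occurrences of the letter $a$ in $u$, $\Lang(w)$ for the set of factors of $w$, and $T$ for the shift. An infinite word is \emph{aperiodic} if it is not ultimately periodic. For a word $w$ over $\{0,1\}$, we let $h_w(n)$ be the number of letters $1$ in its prefix of length $n$.

A \emph{subshift} is a nonempty closed set $\Omega$ of infinite words such that $T(\Omega)\subseteq\Omega$. It is \emph{aperiodic} if all its words are, and \emph{minimal} if it contains no smaller subshift. The words of a minimal subshift are uniformly recurrent and have a common language, and $T(\Omega)=\Omega$. We use two further standard facts. By the ergodic theorem, every subshift contains a word in which all letters have frequencies. If $d=d_0d_1\cdots$ is recurrent, then so is
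\[
  E_k(d)=d_0d_kd_{2k}\cdots,
\]
because a recurrent point of $T$ is also a recurrent point of $T^k$.

\subsection{Optimal Squareful Words}
A square is \emph{minimal} if none of its proper prefixes is a square. An infinite word is \emph{squareful} if a square starts at each of its positions and it contains finitely many minimal squares. A squareful word $w$ is a product $X_1^2X_2^2\cdots$ of minimal squares in exactly one way, and we set $\sqrt{w}=X_1X_2\cdots$. An aperiodic squareful word with exactly six minimal squares is \emph{optimal squareful}.

\begin{proposition}[Saari \cite{Saari}]\label{prp:saari}
An aperiodic squareful word contains at least six minimal squares. An optimal squareful word is binary and, up to renaming the letters, its minimal squares are the squares of
\begin{alignat*}{3}
  &S_1=0, &&S_2=010^{\oa-1}, &&S_3=010^{\oa},\\
  &S_4=10^{\oa},\qquad &&S_5=10^{\oa+1}(10^{\oa})^{\ob},\qquad &&S_6=10^{\oa+1}(10^{\oa})^{\ob+1}
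\end{alignat*}
for some $\oa\geq1$ and $\ob\geq0$. Sturmian words and the aperiodic words in $\{S_5,S_6\}^\omega$ are optimal squareful.
\end{proposition}

\subsection{Sturmian Words and Rational Slopes}
Let $\alpha\in[0,1]$. To a binary word $w$ and a real number $x$ we attach the numbers
\begin{equation}\label{eq:y}
  y_n=x+n\alpha-h_w(n),\qquad n\geq0.
\end{equation}
Let $M_\alpha(x)$ be the set of words $w$ such that $y_n\in[0,1]$ for all $n$. We call $x$ an \emph{intercept} of these words. If $w\in M_\alpha(x)$, then $T^n(w)\in M_\alpha(y_n)$. The union $M_\alpha$ of the sets $M_\alpha(x)$, $x\in[0,1]$, is a subshift. Since $y_n\equiv x+n\alpha\pmod 1$, the value of $y_n$ is forced unless $x+n\alpha$ is an integer.

If $\alpha$ is irrational, this happens for at most one $n$, so the numbers $y_n$ all lie in $[0,1)$ or all lie in $(0,1]$. These are the two usual ways of coding the orbit of $x$ under the rotation by $\alpha$. Hence $M_\alpha$ is the \emph{Sturmian subshift} of slope $\alpha$, which we denote by $\Omega_\alpha$. It is minimal and aperiodic. We have $M_\alpha(1-\alpha)=\{01c_\alpha,10c_\alpha\}$, where $c_\alpha$ is the standard Sturmian word of slope $\alpha$.

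Let then $\alpha=p/q\in(0,1)$ be in lowest terms. If $qx\notin\Z$, then $M_\alpha(x)$ consists of one word, which has period $q$. This word depends only on $\lfloor qx\rfloor$, so these words form a single shift orbit, which we denote by $\Omega_\alpha$. If $qx\in\Z$, then once in every $q$ steps $y_n$ can be chosen freely from $\{0,1\}$, and the choice produces the factor $10$ or $01$. In particular,
\[
  M_\alpha(1-\alpha)=\sigma_\alpha(\{0,1\}^\omega),\qquad\text{where }\ \sigma_\alpha(0)=01u,\quad\sigma_\alpha(1)=10u
\]
for a word $u$ of length $q-2$. For example, $\sigma_{3/8}(0)=01010010$ and $\sigma_{3/8}(1)=10010010$. Pairs of this form are the blocks $S$ and $L$ used in \cite{PW17,PW20,PS21}. Finally, the words in $M_0$ and $M_1$ are ultimately constant, and we set $\Omega_0=\{0^\omega\}$ and $\Omega_1=\{1^\omega\}$.

If $w\in M_\alpha(x)$ is aperiodic, then $\inf y_n=0$ and $\sup y_n=1$. This holds by density if $\alpha$ is irrational, and otherwise because both choices must occur. Hence \emph{an aperiodic word in $M_\alpha$ has only one intercept}.

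\begin{lemma}\label{lem:star}
Let $\alpha\in(0,1)$ be rational. The map $\Omega\mapsto\Omega^*=\{d\colon\sigma_\alpha(d)\in\Omega\}$ is a bijection from the aperiodic minimal subshifts contained in $M_\alpha$ onto the aperiodic minimal binary subshifts.
\end{lemma}
\begin{proof}
Let $\alpha=p/q$. For a binary subshift $C$, put $\langle C\rangle=\bigcup_{0\leq m<q}T^m\sigma_\alpha(C)$. This is a subshift, it is minimal if $C$ is, and it is aperiodic if and only if $C$ is. Suppose that $C$ is aperiodic and $\sigma_\alpha(d)=T^m\sigma_\alpha(d')$ with $d'\in C$ and $0\leq m<q$. Comparing intercepts gives $m\alpha\in\Z$, so $m=0$. Thus $\langle C\rangle^*=C$.

Conversely, let $\Omega\subseteq M_\alpha$ be aperiodic and minimal. Its words have intercepts in $\frac1q\Z$, so they have shifts of intercept $1-\alpha$. Hence $\Omega^*$ is a subshift. If $C$ is a minimal subshift in $\Omega^*$, then $\langle C\rangle=\Omega$ by minimality.
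\end{proof}

\section{The Square Root Map Is a Decimation}\label{sec:decimation}
\begin{definition}
Let $k\geq1$, and let $w$ be a finite or infinite word. Number the occurrences of each letter in $w$ by $0,1,2,\ldots$ from left to right. The \emph{decimation} $\Delta_k(w)$ is obtained by deleting every occurrence whose number is not divisible by $k$.
\end{definition}

The map $\Delta_k$ is continuous on infinite words, preserves the first letter, and commutes with renaming of letters. Moreover $\Delta_k\Delta_\ell=\Delta_{k\ell}$, and
\begin{equation}\label{eq:product}
  \Delta_k(uv)=\Delta_k(u)\Delta_k(v)\quad\text{if $k$ divides $|u|_a$ for every letter $a$.}
\end{equation}

\begin{theorem}\label{thm:decimation}
If $w$ is optimal squareful, then $\sqrt{w}=\Delta_2(w)$.
\end{theorem}
\begin{proof}
By \eqref{eq:product} and Proposition~\ref{prp:saari}, it is enough to show that $\Delta_2(X^2)=X$ for $X\in\{S_1,\ldots,S_6\}$. The words $\Delta_2(X^2)$ and $X$ contain each letter equally often, so we only need to locate the letters $1$. Suppose that occurrence number $j$ of $1$ in $X^2$ is preceded by $z_j$ zeros. Then occurrence number $j$ of $1$ in $\Delta_2(X^2)$ is preceded by $\lceil z_{2j}/2\rceil$ zeros. We must check that $\lceil z_{2j}/2\rceil=z_j$ for $0\leq j<|X|_1$.

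For $S_1$ there is nothing to check. For $S_2$, $S_3$, and $S_4$ only $j=0$ occurs, and $z_0\in\{0,1\}$. The words $S_5$ and $S_6$ have the form $10^{\oa+1}(10^{\oa})^{m-1}$ with $m\geq1$. Here $z_j=\oa j+\lceil j/m\rceil$ for $0\leq j<2m$, so
\[
  \lceil z_{2j}/2\rceil=\oa j+\bigl\lceil\lceil 2j/m\rceil/2\bigr\rceil=\oa j+\lceil j/m\rceil=z_j.\qedhere
\]
\end{proof}

For example, underlining the letters kept in the Fibonacci word gives
\[
  \underline{0}\,\underline{1}\,0\,\underline{0}\,1\,0\cdot\underline{1}\,\underline{0}\,0\,1\,\underline{0}\,0\cdot\underline{1}\,\underline{0}\,1\,0\cdots,
\]
and its square root is indeed $010\cdot100\cdot10\cdots$.

From now on $k\geq2$ is fixed, and words are binary until Section~\ref{sec:alphabets}. The next formula is our main tool.

\begin{lemma}\label{lem:height}
For every infinite word $w$ and every $n\geq0$, we have $h_{\Delta_k(w)}(n+1)=\lceil h_w(kn+1)/k\rceil$.
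\end{lemma}
\begin{proof}
Let $u$ be the prefix of $w$ of length $kn+1$, and let $j=|u|_1$. The prefix $\Delta_k(u)$ of $\Delta_k(w)$ has $\lceil j/k\rceil$ ones and $\lceil(kn+1-j)/k\rceil=n+1-\lceil j/k\rceil$ zeros.
\end{proof}

Given $\alpha$, we define
\[
  \psi_k(x)=1-\alpha+\frac{x-(1-\alpha)}{k}.
\]

\begin{proposition}\label{prp:strip}
Let $y_n$ be the numbers \eqref{eq:y} of $w$ and $x$, and let $y_n'$ be those of $\Delta_k(w)$ and $\psi_k(x)$. Each $y_n'$ has the form $(y_m+e)/k$ with $m\geq0$ and $0\leq e\leq k-1$. In particular,
\[
  \Delta_k(M_\alpha(x))\subseteq M_\alpha(\psi_k(x)).
\]
If $\alpha\in(0,1)$ is rational, then $\Delta_k(\sigma_\alpha(d))=\sigma_\alpha(E_k(d))$ for every infinite word $d$.
\end{proposition}
\begin{proof}
We have $ky_0'=y_0+(k-1)(1-\alpha)$. With $h=h_w(kn+1)$, Lemma~\ref{lem:height} gives
\[
  ky_{n+1}'=y_{kn+1}+(k-1)-\bigl(k\lceil h/k\rceil-h\bigr).
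\]
This proves the first two claims. Let $\alpha=p/q$. As $\psi_k$ fixes $1-\alpha$, we have $\Delta_k(\sigma_\alpha(d))=\sigma_\alpha(d')$ for some $d'$. Since $h_{\sigma_\alpha(d)}(qn+1)=pn+d_n$, Lemma~\ref{lem:height} gives $pn+d_n'=\lceil(pkn+d_{kn})/k\rceil=pn+d_{kn}$.
\end{proof}

The conditions $y_n\in[0,1)$ and $y_n\in(0,1]$ are preserved as well. So the main theorem of \cite{PW17} is the case of Proposition~\ref{prp:strip} in which $k=2$ and $\alpha$ is irrational.

\section{Characterization of Invariant Subshifts}\label{sec:invariant}
In this section we prove the following theorem, which makes no assumption about squares.

\begin{theorem}\label{thm:main}
A minimal binary subshift $\Omega$ satisfies $\Delta_k(\Omega)\subseteq\Omega$ if and only if $\Omega=\Omega_\alpha$ for some $\alpha\in[0,1]$.
\end{theorem}

A subshift of optimal squareful words is aperiodic, and $\Omega_\alpha$ is aperiodic only for irrational $\alpha$. By Theorem~\ref{thm:decimation}, the case $k=2$ therefore contains the conjecture of Peltomäki and Saarela.

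\begin{corollary}\label{cor:conjecture}
A minimal subshift $\Omega$ of optimal squareful words satisfies $\sqrt{\Omega}\subseteq\Omega$ if and only if it is Sturmian.
\end{corollary}

The main step needs only one word of $\Omega$ whose image stays in $\Omega$. The idea is that decimation divides the imbalance of a factor by $k$, up to rounding. A large imbalance in the image would thus come from a larger one in the original word, and so on without end.

\begin{proposition}\label{prp:one}
Let $\Omega$ be a minimal binary subshift. If $\Omega\cap\Delta_k(\Omega)\neq\emptyset$, then $\Omega\subseteq M_\alpha$ for some $\alpha\in[0,1]$.
\end{proposition}
\begin{proof}
Let $w,\Delta_k(w)\in\Omega$, and let $\mu(n)$ be the largest number of ones in a factor of $w$ of length $n$. The function $\mu$ is subadditive, so the limit $\alpha=\lim\mu(n)/n$ exists.

A factor $u$ of $w$ of length $n\geq1$ occurs in $\Delta_k(w)$ at some position $i+1\geq1$. By Lemma~\ref{lem:height},
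\[
  |u|_1=\left\lceil\frac{h_w(ki+kn+1)}{k}\right\rceil-\left\lceil\frac{h_w(ki+1)}{k}\right\rceil\leq\frac{\mu(kn)+k-1}{k}.
\]
Hence $k(\mu(n)-1)\leq\mu(kn)-1$. Iterating, we get $\mu(n)-1\leq(\mu(k^jn)-1)/k^j$, and the right side tends to $\alpha n$ as $j\to\infty$. Therefore
\begin{equation}\label{eq:upper}
  |u|_1\leq\alpha|u|+1\quad\text{for all }u\in\Lang(w).
\end{equation}

Suppose that $|u|_1=\alpha|u|-1-\eta$ for some $u\in\Lang(w)$ and $\eta>0$. Choose $R$ such that every factor of length $R$ contains $u$. A factor of length $jR$ then has the form $v_0uv_1\cdots uv_j$. Applying \eqref{eq:upper} to the words $v_i$ gives
\[
  \mu(jR)\leq\alpha jR+(j+1)-j(1+\eta)=\alpha jR+1-j\eta.
\]
Dividing by $jR$ and letting $j\to\infty$ yields $\alpha\leq\alpha-\eta/R$, which is false.

Thus $\bigl||u|_1-\alpha|u|\bigr|\leq1$ for all $u\in\Lang(w)$. For each $z\in\Omega$, any two of the numbers $n\alpha-h_z(n)$ consequently differ by at most $1$. They lie in an interval $[-x,1-x]$, so $z\in M_\alpha(x)$.
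\end{proof}

It remains to deal with rational slopes. For the square root map, the periodic images in the next lemma were found in \cite{PW17}; see also \cite[Section~5]{PS21}.

\begin{lemma}\label{lem:collapse}
If $\alpha$ is rational and $w\in M_\alpha$, then $\Delta_k(T^n(w))\in\Omega_\alpha$ for some $n\geq0$.
\end{lemma}
\begin{proof}
This is clear for $\alpha\in\{0,1\}$. Let $\alpha=p/q\in(0,1)$ be in lowest terms, and let $w\in M_\alpha(x)$. The word $\Delta_k(T^n(w))$ has intercept $\psi_k(y_n)$, so it is enough to find $n$ such that
\begin{equation}\label{eq:rational}
  q\psi_k(y_n)=q-p+\frac{qy_n-(q-p)}{k}
\end{equation}
is not an integer. If $qx\notin\Z$, take $n=0$. Otherwise the numbers $qy_n$ take the values $1,\ldots,q-1$ and at least one of the values $0$ and $q$. Two of these values are consecutive, and they cannot both be congruent to $q-p$ modulo $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
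Suppose that $\Delta_k(\Omega)\subseteq\Omega$. By Proposition~\ref{prp:one}, we have $\Omega\subseteq M_\alpha$ for some $\alpha$. If $\alpha$ is irrational, then $M_\alpha=\Omega_\alpha$. If $\alpha$ is rational, then $\Omega$ meets $\Omega_\alpha$ by Lemma~\ref{lem:collapse}. In both cases the minimal subshifts $\Omega$ and $\Omega_\alpha$ intersect, so they are equal.

The converse is trivial for $\alpha\in\{0,1\}$ and otherwise follows from Proposition~\ref{prp:strip}. For $\alpha=p/q$, note that $qx\notin\Z$ implies $q\psi_k(x)\notin\Z$ by \eqref{eq:rational}.
\end{proof}

\section{Preserved Languages and the Limit Set}\label{sec:limit}
Some non-Sturmian words do have the same language as their square root \cite{PW17}. We now find all aperiodic uniformly recurrent words of this kind.

\begin{theorem}\label{thm:words}
Let $w$ be an aperiodic and uniformly recurrent binary word. Then $\Lang(\Delta_k(w))=\Lang(w)$ if and only if
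\begin{enumerate}[(i)]
  \item $w$ is Sturmian, or
  \item $vw=\sigma_\alpha(d)$, where $\alpha\in(0,1)$ is rational, $k$ divides $|v|_0$ and $|v|_1$, and $d$ is a uniformly recurrent word such that $\Lang(E_k(d))=\Lang(d)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) is sufficient by Proposition~\ref{prp:strip}. If (ii) holds, then by \eqref{eq:product} and Proposition~\ref{prp:strip},
\begin{equation}\label{eq:suffix}
  \Delta_k(v)\Delta_k(w)=\sigma_\alpha(E_k(d)).
\end{equation}
The words $\sigma_\alpha(d)$ and $\sigma_\alpha(E_k(d))$ are uniformly recurrent and have the same language. Hence so do their suffixes $w$ and $\Delta_k(w)$.

Conversely, suppose that $\Delta_k(w)$ lies in the subshift $\Omega$ generated by $w$. By Proposition~\ref{prp:one}, we have $\Omega\subseteq M_\alpha$ for some $\alpha$. If $w$ is not Sturmian, then $\alpha=p/q\in(0,1)$ in lowest terms. Let $x$ be the intercept of $w$. Since $\Delta_k(w)$ is aperiodic, $q\psi_k(x)$ is an integer, so $q(x-1+\alpha)=kr$ for some $r\in\Z$. Choose integers $m\geq0$ and $j$ with $mp-jq=r$, and choose a word $v$ of length $km$ with $vw\in\Omega$. If $x_0$ is the intercept of $vw$, then
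\[
  x_0+km\alpha-|v|_1=x=1-\alpha+km\alpha-kj.
\]
So $x_0-(1-\alpha)=|v|_1-kj$ is an integer in $(-1,1)$, and hence it is $0$. Thus $k$ divides $|v|_0$ and $|v|_1$, and $vw=\sigma_\alpha(d)$ with $d\in\Omega^*$. By \eqref{eq:suffix}, a suffix of $E_k(d)$ belongs to $\Omega^*$. As $E_k(d)$ is recurrent, it belongs to $\Omega^*$ itself. Since $\Omega^*$ is minimal by Lemma~\ref{lem:star}, condition (ii) holds.
\end{proof}

The \emph{limit set} of a subshift $\Omega$ is $\bigcap_{j\geq0}\Delta_k^j(\Omega)$. In \cite{PW17} it is asked, for the square root map, when this set is nonempty and whether it must then contain a fixed point. It was computed in \cite{PW20} for one family of substitutive subshifts. The following theorem covers all aperiodic minimal subshifts.

\begin{theorem}\label{thm:limit}
The limit set of an aperiodic minimal binary subshift $\Omega$ is nonempty if and only if $\Omega\cap\Delta_k(\Omega)\neq\emptyset$. In this case $\Omega\subseteq M_\alpha$ for some $\alpha$, and the limit set consists of all words of $\Omega$ with intercept $1-\alpha$.
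\end{theorem}
\begin{proof}
The condition is clearly necessary. Assume that it holds, so that $\Omega\subseteq M_\alpha$ by Proposition~\ref{prp:one}. The unique intercept of a word in the limit set lies in $\psi_k^j([0,1])$ for all $j$, so it equals $1-\alpha$.

If $\alpha$ is irrational, then $\Delta_k$ fixes $01c_\alpha$ and $10c_\alpha$, because it preserves $M_\alpha(1-\alpha)$ and the first letter. If $\alpha$ is rational, then the proof of Theorem~\ref{thm:words} gives a word $d$ with $d,E_k(d)\in\Omega^*$. The closed set $E_k(\Omega^*)$ contains the words $E_k(T^{kn}(d))=T^n(E_k(d))$, which are dense in $\Omega^*$. Hence $\Omega^*\subseteq E_k(\Omega^*)$, and so $\sigma_\alpha(\Omega^*)\subseteq\Delta_k(\sigma_\alpha(\Omega^*))$. By iteration, the limit set contains the nonempty set $\sigma_\alpha(\Omega^*)=\Omega\cap M_\alpha(1-\alpha)$.
\end{proof}

\begin{proposition}\label{prp:nofixed}
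There is a minimal subshift of optimal squareful words whose limit set under the square root map is nonempty and contains no fixed point.
\end{proposition}
\begin{proof}
In this proof letters are added modulo $2$. Let $t_m$ be the sum of the binary digits of $m$ modulo $2$, so that $t_0t_1\cdots$ is the Thue--Morse word. Define $d$ by $d_0=0$ and
\[
  d_n=v+t_m\quad\text{if $n=2^v(4m+1)$ or $n=2^v(4m+3)$.}
\]
The word $d$ is aperiodic since $d_{4m+1}=t_m$. We have $d_{2n}=d_n+1$ for $n\geq1$. Inspecting binary expansions shows that
\begin{equation}\label{eq:tm}
  d_{N+n}=d_n+t_N\quad\text{if $2^V$ divides $N$ and $0<n<2^{V-1}$.}
\end{equation}
For $N=2^v(4m+1)$ we have $(d_N,t_N)=(v+t_m,1+t_m)$. Taking $v\in\{V,V+1\}$, we see that each of the four values of $(d_N,t_N)$ is attained on a set of multiples of $2^V$ with bounded gaps. By \eqref{eq:tm}, the value $(0,0)$ shows that $d$ is uniformly recurrent. The value $(0,1)$ shows that $E_2(d)$ belongs to the subshift $C$ generated by $d$.

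We claim that $E_2$ has no fixed point in $C$. Suppose that $e\in C$ satisfies $e_{2n}=e_n$ for all $n$, and let the prefix of $e$ of length $80$ occur in $d$ at position $N$. We have $d_1d_2d_3=010$. If $8$ divides $N$, then \eqref{eq:tm} gives $e_1\neq e_2$, which is impossible. So $N=2^v(2M+1)$ with $v\leq2$, and for $0\leq n\leq9$,
\[
  e_n=e_{2^{v+1}n}=d_{2^v(2(M+n)+1)}=v+t_{\lfloor(M+n)/2\rfloor}.
\]
Hence $e_0\cdots e_9$ contains neither $010$ nor $101$. But by \eqref{eq:tm}, one of these words occurs in $d$ at every position congruent to $1$ modulo $8$. This proves the claim.

Let $\Omega\subseteq M_{3/8}$ be the aperiodic minimal subshift with $\Omega^*=C$. For $\oa=1$ and $\ob=0$ we have $S_5=100$ and $S_6=10010$, and $S_6\,\sigma_{3/8}(z)\in\{S_5S_6,S_6S_5\}^\omega$ for all infinite words $z$. So $\Omega$ consists of optimal squareful words by Proposition~\ref{prp:saari}. It contains $\sigma_{3/8}(d)$ and its square root $\sigma_{3/8}(E_2(d))$. By Theorem~\ref{thm:limit}, its limit set is $\sigma_{3/8}(C)$, and this set contains no fixed point by the claim.
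\end{proof}

\section{The Hypotheses of the Conjecture}\label{sec:hypotheses}
We show next that Corollary~\ref{cor:conjecture} needs both minimality and optimality.

\subsection{Subshifts Which Are Not Minimal}
The following part of Theorem~\ref{thm:main} survives without minimality.

\begin{theorem}\label{thm:contains}
Let $\Omega$ be a binary subshift such that $\Delta_k(\Omega)\subseteq\Omega$. If the letter $1$ has frequency $\alpha$ in some word of $\Omega$, then $\Omega_\alpha\subseteq\Omega$. In particular, every subshift of optimal squareful words satisfying $\sqrt{\Omega}\subseteq\Omega$ contains a Sturmian subshift.
\end{theorem}
\begin{proof}
Let $w$ be such a word, and let $z\in\Omega$ be a limit point of the words $\Delta_k^j(w)=\Delta_{k^j}(w)$. For fixed $n$, we have $h_w(k^jn+1)/k^j\to n\alpha$. By Lemma~\ref{lem:height}, it follows that $n\alpha\leq h_z(n+1)\leq n\alpha+1$ for all $n$. This says that $z\in M_\alpha(1-\alpha)$. So $\Omega$ meets $\Omega_\alpha$, by Lemma~\ref{lem:collapse} if $\alpha$ is rational. For the last claim, recall that $\Omega$ contains a word with letter frequencies, and that it is aperiodic.
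\end{proof}

The proof also shows that the iterated decimations of any word with irrational frequency $\alpha$ converge to $01c_\alpha$ or $10c_\alpha$, according to its first letter.

A non-Sturmian invariant subshift was given in \cite{PW17}, but it contains periodic words. The question posed there is whether one can consist of optimal squareful words only. It can.

\begin{proposition}\label{prp:entropy}
There is a subshift $\Omega$ of optimal squareful words such that $\sqrt{\Omega}\subseteq\Omega$, $\Omega$ has positive entropy, and $\Omega$ is generated by a recurrent word.
\end{proposition}
\begin{proof}
Let $\alpha\in(0,1)$ be irrational, and let $N$ be the length of the longest minimal square in the language of $\Omega_\alpha$. Write $\|\cdot\|$ for the distance to the nearest integer. Choose $\varepsilon>0$ such that $2\varepsilon\notin\Z+\Z\alpha$ and $2\varepsilon<\|n\alpha\|$ for $1\leq n\leq N$. Let $I=[-\varepsilon,1+\varepsilon]$, and let $\Omega$ be the set of words for which there is an $x$ such that all numbers \eqref{eq:y} lie in $I$. This is a subshift, and $\Delta_2(\Omega)\subseteq\Omega$ by Proposition~\ref{prp:strip}.

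The words of $\Omega$ are aperiodic because $1$ has frequency $\alpha$ in them. If $0<|i-j|\leq N$, then $|y_i-y_j|\notin[1,1+2\varepsilon]$ by the choice of $\varepsilon$, so $|y_i-y_j|<1$. Hence every factor of length $N$ belongs to the language of $\Omega_\alpha$, and it begins with one of the six minimal squares of that language. The words of $\Omega$ are therefore optimal squareful, and $\sqrt{\Omega}\subseteq\Omega$ by Theorem~\ref{thm:decimation}.

Fix $y_0=x\in I$. Any choice of numbers $y_n\in I$ with $y_n\equiv x+n\alpha\pmod1$ comes from a word of $\Omega$. Indeed, $\alpha+y_n-y_{n+1}$ is then an integer, and it lies in $(-1,2)$ because $2\varepsilon<\|\alpha\|$. There are two choices for $y_n$ whenever $\|x+n\alpha\|\leq\varepsilon$, and these $n$ have density $2\varepsilon$. So the entropy of $\Omega$ is at least $2\varepsilon\log2$.

Finally, let $u$ be a factor of a word in $\Omega$. The starting values for which $y_0,\ldots,y_{|u|}$ stay in $I$ while $u$ is read form an interval. It has positive length since $1+2\varepsilon\notin\Z+\Z\alpha$. Modulo $1$, the sequence $x+n\alpha$ visits this interval infinitely often. As the choices at different times are independent, we can make them so that every such $u$ occurs infinitely often.
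\end{proof}

\subsection{Squareful Words Which Are Not Optimal}
On a general squareful word, the square root map need not agree with $\Delta_2$. This leaves room for other invariant subshifts, even over two letters.

\begin{proposition}\label{prp:nonoptimal}
There is an aperiodic minimal subshift $\Omega$ of binary squareful words such that $\sqrt{\Omega}\subseteq\Omega$ and $\Omega$ is not Sturmian.
\end{proposition}
\begin{proof}
Let $\alpha\in(0,1)$ be irrational, and set
\[
  W=10\cdot10^{11}\cdot10^6\cdot10^6\cdot1,\qquad\varphi(0)=W0^3,\qquad\varphi(1)=W0^4.
\]
Let $\Omega$ consist of all shifts of the words $\varphi(s)$ with $s\in\Omega_\alpha$. It is minimal and aperiodic. It is not Sturmian, since its words contain both $101$ and $000$.

For $1\leq i\leq5$, $e\in\{0,1\}$, and $s\in\Omega_\alpha$, let $[i,e,s]$ be $0^e$ followed by the suffix of $\varphi(s)$ that starts at the $i$th letter $1$. Write it as $0^e10^{r_1}10^{r_2}\cdots$. The sequence $(r_j)$ runs cyclically through $1,11,6,6,*$, starting from the $i$th entry, where the entries $*\in\{3,4\}$ spell out $s$. The root of a square prefix of this word contains $m\geq1$ ones and equals $0^e10^{r_1}\cdots10^{r_{m-1}}10^{r_m-e}$. Such a square prefix exists if and only if
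\begin{equation}\label{eq:runs}
  r_{m+j}=r_j\ \text{ for }1\leq j<m\qquad\text{and}\qquad r_{2m}\geq r_m-e.
\end{equation}

Let $i\in\{2,4,5\}$. Then $r_2\leq r_1-2$, so \eqref{eq:runs} fails for $m=1$. For $m\geq2$, the equality $r_{m+1}=r_1$ forces $5\mid m$, except that $m\equiv4\pmod5$ is possible when $i=4$. In that case $r_{m+2}=6\neq r_2$, so \eqref{eq:runs} fails again. For $m=5\ell$, the entries $r_m$ and $r_{2m}$ are not starred and are equal, so \eqref{eq:runs} says that $s$ begins with a square of length $2\ell$.

Now $[i,e,s]=\varphi'(s)$, where $\varphi'(a)=P^{-1}\varphi(a)P$ and $P$ is the prefix of $W$ ending $e$ letters before its $i$th letter $1$. We have shown that the square prefixes of $\varphi'(s)$ are exactly the images of those of $s$. The minimal squares therefore correspond, and
\[
  \sqrt{[i,e,s]}=[i,e,\sqrt{s}]\quad\text{for }i\in\{2,4,5\}.
\]
For the other two values of $i$, put $X=0^e10^{6-e}$ and $Y=0^e10^{1-e}$. The squares $X^2$ and $Y^2$ are minimal, $Y0^5=X$, and
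\[
  [3,e,s]=X^2\,[5,e,s],\qquad[1,e,s]=Y^2(00)^5\,[3,e,s].
\]
Consequently $\sqrt{[3,e,s]}=X[5,e,\sqrt{s}]=[4,e,\sqrt{s}]$ and $\sqrt{[1,e,s]}=X[4,e,\sqrt{s}]=[3,e,\sqrt{s}]$.

Every word of $\Omega$ has the form $0^{2j}[i,e,s]$, where $2j+e$ is at most $4,1,11,6,6$ for $i=1,\ldots,5$ respectively. So the words of $\Omega$ are squareful. The square root of this word is $0^j[i',e,\sqrt{s}]$, where $i'=3,2,4,4,5$ respectively. It begins with $j+e\leq2,1,6,3,3$ zeros, while the $i'$th letter $1$ of $W$ is preceded by $11,1,6,6,6$ zeros. Hence it is a suffix of $\varphi(\sqrt{s})$, and it belongs to $\Omega$ because $\sqrt{s}\in\Omega_\alpha$.
\end{proof}

\section{Larger Alphabets}\label{sec:alphabets}
Let $A$ be a finite alphabet with at least two letters, and let $f\in(0,\infty)^A$ and $x\in[0,1]^A$. Assign the \emph{time} $(x_a+j)/f_a$ to occurrence number $j$ of the letter $a$. Let $B_f(x)$ be the set of words in which every letter occurs infinitely often and the times are nondecreasing from left to right. We call $x$ \emph{regular} if all times are distinct. Then $B_f(x)$ consists of one word, which codes a billiard trajectory of direction $f$ in the unit cube of $\R^A$.

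If the coordinates of $f$ are linearly independent over $\Q$, then the closure of the set of these words, over all regular $x$, is the \emph{billiard subshift} $\Omega_f$. It is aperiodic, and it is minimal by Kronecker's theorem. For two letters these are the Sturmian subshifts.

\begin{theorem}\label{thm:billiard}
Let $\Omega$ be an aperiodic minimal subshift in which every letter of $A$ occurs. Then $\Delta_k(\Omega)\subseteq\Omega$ if and only if $\Omega=\Omega_f$ for some $f$ whose coordinates are linearly independent over $\Q$.
\end{theorem}
\begin{proof}
We use three properties which follow directly from the definition.
\begin{enumerate}[(a)]
  \item $\Delta_k(B_f(x))\subseteq B_f(x/k)$, and $x/k$ is regular if $x$ is.
  \item If $uw\in B_f(x)$ and $\tau$ is the time of the last letter of $u$, then $w\in B_f(x')$, where $x_a'=x_a+|u|_a-\tau f_a$.
  \item The set of pairs $(w,x)$ with $w\in B_f(x)$ is compact.
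\end{enumerate}
By (a) and continuity, $\Delta_k(\Omega_f)\subseteq\Omega_f$.

Suppose conversely that $\Delta_k(\Omega)\subseteq\Omega$. Take a word of $\Omega$ in which each letter $a$ has a frequency $f_a$; these are positive by uniform recurrence. In this word, occurrence number $n$ of $a$ is at position $n/f_a+o(n)$. So if $i/f_a<j/f_b$ and $K$ is large, then occurrence number $Ki$ of $a$ precedes occurrence number $Kj$ of $b$. Hence a limit point $z$ of the iterated decimations of this word lies in $\Omega\cap B_f(0)$.

Let $G=\{\chi\in\Z^A\colon\chi\cdot f=0\}$. For $\chi\in G$, step (a) divides $\chi\cdot x$ by $k$, and step (b) adds the integer $\sum_a\chi_a|u|_a$ to it.

\textbf{Case A.} Some ratio $f_a/f_b$ is irrational. For any such pair, the numbers $i/f_a-j/f_b$ with $i,j\geq0$ are dense in $\R$, so a word in $B_f(x)$ determines $x_a/f_a-x_b/f_b$. Two letters with a rational ratio both have an irrational ratio with some third letter. Thus a word in $B_f(x)$ determines $x$ up to adding a multiple of $f$.

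Let $\chi\in G$. The orbit of $z$ is dense in $\Omega$, so by (b) and (c) every $w\in\Omega$ lies in some $B_f(x)$ with $\chi\cdot x\in\Z$. By the previous paragraph, the integer $\chi(w)=\chi\cdot x$ depends only on $w$. Since $\chi(\Delta_k(w))=\chi(w)/k$, it is divisible by every power of $k$. So $\chi(w)=0$ for all $w\in\Omega$. If $w$ begins with $a$, then $\chi_a=\chi(T(w))-\chi(w)=0$. Therefore $G=\{0\}$, that is, the coordinates of $f$ are linearly independent over $\Q$.

Any two letters now share at most one time. Hence some suffix of $z$ lies in $B_f(x)$ for a regular $x$. The minimal subshifts $\Omega$ and $\Omega_f$ thus intersect, and they are equal.

\textbf{Case B.} All ratios $f_a/f_b$ are rational. For each pair of distinct letters, fix a nonzero $\chi^{ab}\in G$ supported on $\{a,b\}$. Call the pair \emph{bad} for $x$ if $\chi^{ab}\cdot x\in\Z$. If $a$ and $b$ share a time, then the pair is bad. Choose $x$ and $w\in\Omega\cap B_f(x)$ with as few bad pairs as possible.

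Neither (a) nor (b) creates a new bad pair. Suppose that $\{a,b\}$ is bad. We may assume that $\chi^{ab}\cdot x\neq0$, for otherwise we delete the prefix of $w$ ending at the first occurrence of $a$ or $b$. Applying (a) sufficiently many times then makes $\chi^{ab}\cdot x$ a noninteger, contrary to the choice of $x$. So there are no bad pairs, and $x$ is regular. But the times of the letters are arithmetic progressions with commensurable differences, so $w$ is ultimately periodic. Thus this case does not occur.
\end{proof}

\section{Remarks on Generalizations}\label{sec:remarks}
Fix an irrational $\alpha\in(0,1)$. In \cite{PW17} the maps
\[
  \psi_{k,t}(x)=\tfrac1k\bigl(tx+(k-t)(1-\alpha)\bigr),\qquad0<t<k,
\]
are proposed as generalizations of $\psi_2$, and finding a symbolic interpretation for them is left open. Decimations provide one in every case where a continuous interpretation exists.

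\begin{proposition}
There is a continuous map $F\colon\Omega_\alpha\to\Omega_\alpha$ with $F(M_\alpha(x))\subseteq M_\alpha(\psi_{k,t}(x))$ for all $x$ if and only if $t$ divides $k$.
\end{proposition}
\begin{proof}
If $t$ divides $k$, take $F=\Delta_{k/t}$. Otherwise we may assume that $\gcd(k,t)=1$ and $t\geq2$. By density, there are a positive integer $n\equiv2\pmod t$ and a point $x\in(0,1)$ such that $\psi_{k,t}(x)+n\alpha\in\Z$. Solving for $x$ gives $x\in\Q-\bigl(1+(n-1)k/t\bigr)\alpha$. The coefficient of $\alpha$ is not an integer, so $x\notin\Z+\Z\alpha$. Hence words whose intercepts approach $x$ from the left and from the right have the same limit. Their images under $F$ do not, because the number of ones in the prefix of length $n$ jumps at the intercept $\psi_{k,t}(x)$.
\end{proof}

The abelian square root of \cite{PW17} is defined by factorizing a word into minimal abelian squares and keeping the first half of each. It equals $\Delta_2(w)$ for every binary word $w$ which avoids $11$ and has infinitely many ones. To see this, let $u$ be the shortest nonempty prefix of $w$ with $|u|_0$ and $|u|_1$ even. Either $u=00$, or $|u|\geq4$ and $u$ contains exactly two ones, one among its first two letters and one among its last two. So $u$ is a minimal abelian square, and its first half is $\Delta_2(u)$. The claim follows from \eqref{eq:product}. By Theorem~\ref{thm:main}, an aperiodic minimal binary subshift avoiding $11$ is therefore invariant under the abelian square root if and only if it is Sturmian.

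\section{Open Problems}\label{sec:open}
We have not classified the invariant minimal subshifts of squareful words that are not optimal. The example in Proposition~\ref{prp:nonoptimal} is not Sturmian, but it is a morphic image of a Sturmian subshift, and we know of no other kind.

\begin{question}
Let $\Omega$ be an aperiodic minimal subshift of squareful words such that $\sqrt{\Omega}\subseteq\Omega$. Is $\Omega$ generated by a morphic image of a Sturmian word?
\end{question}

When both $00$ and $11$ occur, the abelian square root can differ from $\Delta_2$: the minimal abelian square $10110\cdot01101$ has decimation $10101$. Our method does not apply in this case.

\begin{question}
Is there an aperiodic minimal binary subshift, containing both $00$ and $11$, which is invariant under the abelian square root?
\end{question}

\begin{thebibliography}{9}
\bibitem{Borel} J.-P. Borel. How to build billiard words using decimations. \emph{RAIRO Theor. Inform. Appl.} 44.1 (2010), 59--77.
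\bibitem{JP} J. Justin and G. Pirillo. Decimations and Sturmian words. \emph{RAIRO Inform. Théor. Appl.} 31.3 (1997), 271--290.
\bibitem{Lothaire} M. Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.
\bibitem{PS21} J. Peltomäki and A. Saarela. Standard words and solutions of the word equation $X_1^2\cdots X_n^2=(X_1\cdots X_n)^2$. \emph{J. Combin. Theory Ser. A} 178 (2021), 105340. arXiv:2004.14657.
\bibitem{PW17} J. Peltomäki and M. A. Whiteland. A square root map on Sturmian words. \emph{Electron. J. Combin.} 24.1 (2017), \#P1.54. arXiv:1509.06349.
\bibitem{PW20} J. Peltomäki and M. A. Whiteland. More on the dynamics of the symbolic square root map. \emph{Theoret. Comput. Sci.} 806 (2020), 10--27. arXiv:1801.00920.
\bibitem{Rauzy} G. Rauzy. Mots infinis en arithmétique. In: \emph{Automata on Infinite Words}. Lecture Notes in Computer Science 192. Springer, 1985, 165--171.
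\bibitem{Saari} K. Saari. Everywhere $\alpha$-repetitive sequences and Sturmian words. \emph{European J. Combin.} 31 (2010), 177--192.
\end{thebibliography}
\end{document}
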